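# Closable Hankel forms and the intertwining relation for moment matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jorgensen, Kornelson and Shuman realize a moment matrix as a self-adjoint operator on a weighted ℓ² space. They then derive an intertwining relation $M^{(\mu\circ\tau^{-1})}=A^*M^{(\mu)}A$, assuming that a matrix $A$ encoding $\tau$ exists. We give necessary and sufficient conditions for both steps, within the class of weights having an exponential growth rate. In particular, a nonnegative Hankel form is closable in ℓ² exactly when its moments tend to zero, are indeterminate, or have finite index of determinacy. This completes results of Yafaev and of Berg and Szwarc. We also prove that every semibounded Hankel form is the sum of a nonnegative and a bounded Hankel form, and we classify the closable ones.

## 1. Previous results and new results

Measures are positive Borel measures on $\mathbb R$ with all moments $m_n(\mu)=\int x^n\,d\mu$ finite. Write $\|\cdot\|_\mu$ for the norm of $L^2(\mu)$. Let $\mathcal P=\mathbb C[z]$, and let $P^2(\mu)$ be its closure in $L^2(\mu)$. The moment matrix $M^{(\mu)}=(m_{i+j}(\mu))$ defines the form
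$$Q_\mu(p)=\|p\|_\mu^2,\qquad p\in\mathcal P .$$

A *weight* is a sequence $w_n>0$. We regard $\ell^2(w)$ as the space of formal power series $g=\sum\hat g_nz^n$ with $\|g\|_w^2=\sum w_n|\hat g_n|^2<\infty$. The form $Q_\mu$ is closable in $\ell^2(w)$ exactly when the operator
$$F:\mathcal P\subset\ell^2(w)\to L^2(\mu),\qquad Fp=p,$$
is closable. In that case $H=F^*\overline F$ is the *Kato–Friedrichs operator* of $M^{(\mu)}$.

### What was known

Jorgensen, Kornelson and Shuman [1, Ch. 5] proved that $Q_\mu$ is closable for the weight
$$w_n=(1+n^2)\Big(\int|x|^n\,d\mu\Big)^2. \tag{1}$$
Their main goal was the intertwining relation, known for affine maps from [2]. For a general map $\tau$ they deduce it from a factorization $FAp=p\circ\tau$. They assume the hypotheses needed to define $A$, and remark that these may fail.

The later results concern $w\equiv1$.

* Yafaev [3] showed that $Q_\mu$ is closable if $\mu$ is concentrated on $(-1,1)$, or equivalently if $m_n(\mu)\to0$. In the corrected version of his paper he proved the converse under a Carleman condition.
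* Berg and Szwarc [4] proved closability for indeterminate measures and for determinate measures of finite index of determinacy. They proved Yafaev's converse when $m_{2n}^{1/2n}=o(n)$, and asked whether that hypothesis is optimal. In [5] they described the operators in the three known closable cases.
* Yafaev's survey [6] treats all semibounded Toeplitz forms, but only nonnegative Hankel forms.

The Carleman-type converse is still the one used in the recent paper [7]. I know of no earlier necessary and sufficient condition that is free of growth assumptions.

### What is new

Define
$$\mathcal I=\{\mu:\ x^{2k}\,d\mu\text{ is indeterminate for some integer }k\ge0\}.$$
This class consists of the indeterminate measures and the determinate measures of finite index in the sense of Berg and Durán [8]. It contains no compactly supported measure.

Call a weight *regular* if $R=\lim w_n^{1/2n}$ exists in $[0,\infty]$. Examples are $w\equiv1$ and (1). Put
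$$B_w=\Big\{x\in\mathbb R:\ \sum_n x^{2n}/w_n<\infty\Big\}.$$
For a regular weight, $B_w$ is $(-R,R)$ or $[-R,R]$.

**Theorem 1 (closability).**

(a) *Let $w$ be regular. Then $Q_\mu$ is closable in $\ell^2(w)$ if and only if $\mu$ is concentrated on $B_w$ or $\mu\in\mathcal I$.*

(b) *Let $w\equiv1$ and $\mu\notin\mathcal I$. The largest closable nonnegative form on $\mathcal P$ below $Q_\mu$ (Simon's regular part [9]) is the Hankel form of $\mu|_{(-1,1)}$.*

The main point is the necessity in (a). It shows that the three known closable cases in ℓ² are the only ones. It also settles the question of Berg and Szwarc: the optimal hypothesis for Yafaev's converse is $\mu\notin\mathcal I$.

For the intertwining relation, suppose $\rho=\sup\{|x|:x\in\operatorname{supp}\mu\}\in(0,\infty]$. Let $\tau_1,\dots,\tau_N$ be real Borel functions with
$$|\tau_i|\le\rho\quad\mu\text{-a.e.},\qquad \tau_i^k\in P^2(\mu)\quad(k\ge0). \tag{2}$$
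The first condition holds for self-maps of the support. The second, which concerns pointwise powers, is the standing assumption of [1]. It follows from the first when $\rho<\infty$.

Put $\mu_i=\mu\circ\tau_i^{-1}$. Let $\Omega$ be the smallest interval symmetric about $0$ on which $\mu,\mu_1,\dots,\mu_N$ are all concentrated. Thus $\Omega$ is $(-\rho,\rho)$ or $[-\rho,\rho]$.

Call $w$ *admissible* if $Q_\mu$ and all $Q_{\mu_i}$ are closable in $\ell^2(w)$, and there are linear maps
$$A_i:\mathcal P\to\operatorname{dom}\overline F\qquad\text{with}\qquad\overline FA_ip=p\circ\tau_i .$$
This is the factorization used in [1]. It implies that the Kato–Friedrichs operators $H$ of $\mu$ and $H_i$ of $\mu_i$ satisfy
$$\langle H_i^{1/2}p,H_i^{1/2}q\rangle_w=\langle H^{1/2}A_ip,H^{1/2}A_iq\rangle_w\qquad(p,q\in\mathcal P), \tag{3}$$
because both sides equal $\langle p\circ\tau_i,q\circ\tau_i\rangle_\mu$. Equation (3) is the relation $M^{(\mu_i)}=A_i^*M^{(\mu)}A_i$, with $M^{(\mu)}$ acting through its closed form.

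**Theorem 2 (intertwining).** *Assume (2). An admissible regular weight exists if and only if each $\tau_i$ agrees $\mu$-a.e. with a power series $\varphi_i$ centred at $0$ that converges absolutely at every point of $\Omega$.*

*If $\mu\in\mathcal I$, these conditions always hold. If $\mu\notin\mathcal I$ and they hold, one can take $A_ip=p\circ\varphi_i$.*

Finally we drop positivity. For a real sequence $h$ put $Q_h(p)=\sum h_{i+j}\overline{\hat p_i}\,\hat p_j$.

**Theorem 3 (semibounded forms).** *Suppose $Q_h(p)\ge-\gamma\|p\|_{\ell^2}^2$ for some $\gamma>0$ and all $p\in\mathcal P$.*

(a) *There are a measure $\mu$ and a real sequence $b$ such that $h_n=m_n(\mu)+b_n$ and the matrix $(b_{i+j})$ is bounded on ℓ².*

(b) *$Q_h$ is closable in ℓ² if and only if $h_n\to0$, or $(h_{n+2k})_{n\ge0}$ is an indeterminate Hamburger moment sequence for some $k\ge0$.*

## 2. Preliminaries

Write $|g|_r=\max_{|z|\le r}|g(z)|$ and $g^*(z)=\overline{g(\bar z)}$. The maximum principle gives
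$$|p|_t\le(t/u)^k|p|_u\qquad(p\in z^k\mathcal P,\ 0<t<u). \tag{4}$$

We use Hamburger's existence theorem and the following classical facts. For (M1) and (M2) see [10, Chs. 1–4]; for (P) see [11].

* **(M1)** If $\nu$ is indeterminate, then for each $r$ there is $C_r$ with $|p|_r\le C_r\|p\|_\nu$ on $\mathcal P$. Conversely, if $|p(z_0)|\le C\|p\|_\nu$ on $\mathcal P$ for one nonreal $z_0$, then $\nu$ is indeterminate.
* **(M2)** An indeterminate moment sequence has a representing measure whose support omits $0$. Indeed, its N-extremal solutions have pairwise disjoint supports.
* **(P)** The Cauchy transform of a finite real measure on $\mathbb R$ has finite nontangential limits almost everywhere (Fatou). If a function holomorphic in a half-disc has nontangential limit $0$ on a subset of the diameter of positive length, it vanishes identically (Luzin–Privalov).

As in [1] and [3], the definition of the adjoint gives
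$$\operatorname{dom}F^*=\Big\{f\in L^2(\mu):\ \sum_n w_n^{-1}\Big|\int x^nf\,d\mu\Big|^2<\infty\Big\}. \tag{5}$$
The orthogonal complement of the graph of $F$ is $\{(-F^*g,g):g\in\operatorname{dom}F^*\}$. Hence
$$f\perp\operatorname{dom}F^*\iff\text{there are }p_j\in\mathcal P\text{ with }\|p_j\|_w\to0,\ \|p_j-f\|_\mu\to0. \tag{6}$$
In particular, $F$ is closable exactly when $\operatorname{dom}F^*$ is dense.

Part (a) of the next lemma is due to Berg and Szwarc [4] for $w\equiv1$, and we use their idea.

**Lemma 4.** *Let $\mu\in\mathcal I$.*

(a) *$Q_\mu$ is closable in $\ell^2(w)$ for every weight $w$.*

(b) *Every $f\in P^2(\mu)$ is the $L^2(\mu)$-limit of polynomials that also converge locally uniformly on $\mathbb C$.*

*Proof.* Let $x^{2k}d\mu$ be indeterminate. Applying (M1) to $p/z^k$ gives constants $C_r$ with
$$|p|_r\le C_r\|p\|_\mu\qquad(p\in z^k\mathcal P). \tag{7}$$

(a) Suppose $\|p_j\|_w\to0$ and $p_j\to f$ in $L^2(\mu)$. Each coefficient of $p_j$ tends to $0$. We may therefore delete the terms of degree less than $k$ without changing either limit. By (7), $p_j$ then converges locally uniformly to an entire function. All Taylor coefficients of this function vanish, so $f=0$.

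(b) The sum of a closed subspace and a finite-dimensional subspace is closed. So $f=q+\lim p_j$ in $L^2(\mu)$, with $\deg q<k$ and $p_j\in z^k\mathcal P$. Now apply (7). ∎

## 3. A uniqueness theorem

The following result replaces the quasi-analyticity argument of [3].

**Proposition 5.** *Let $\mu\notin\mathcal I$, $f\in L^2(\mu)$ and $a_n=\int x^nf\,d\mu$. If $\limsup|a_n|^{1/n}\le r<\infty$, then $f=0$ $\mu$-a.e. on $\{|x|>r\}$.*

*Proof.* Treating real and imaginary parts separately, we may assume that $f$ is real. Put
$$K(z)=\int\frac{f(x)\,d\mu(x)}{z-x}\quad(\operatorname{Im}z>0),\qquad G(z)=\sum_{n\ge0}\frac{a_n}{z^{n+1}}\quad(|z|>r).$$
Let $\Phi=K-G$ on the connected open set $U=\{|z|>r,\ \operatorname{Im}z>0\}$.

Suppose $\Phi\equiv0$. Since $G$ is real on the real axis, $\operatorname{Im}K(x+iy)\to0$ as $y\downarrow0$, locally uniformly for $|x|>r$. But $-\pi^{-1}\operatorname{Im}K$ is the Poisson integral of $f\,d\mu$. So $f\,d\mu$ vanishes on $\{|x|>r\}$, as claimed.

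It remains to show that $\Phi\not\equiv0$ implies $\mu\in\mathcal I$.

*Step 1: point evaluations.* We use a standard difference-quotient argument from the theory of bounded point evaluations; compare [12]. Fix $t>r$ and set
$$\Lambda(g)=\frac1{2\pi i}\oint_{|\zeta|=t}g(\zeta)G(\zeta)\,d\zeta .$$
Then $\Lambda(\zeta^n)=a_n$. Consequently $\Lambda(q)=\int qf\,d\mu$ for $q\in\mathcal P$, and $\Lambda\big((z-\zeta)^{-1}\big)=G(z)$ for $|z|>t$.

Let $p\in\mathcal P$, and let $z\in U$ with $|z|>t$. Taking $q(\zeta)=(p(z)-p(\zeta))/(z-\zeta)$ gives
$$p(z)\Phi(z)=\int\frac{p(x)f(x)}{z-x}\,d\mu(x)-\Lambda\Big(\frac{p(\zeta)}{z-\zeta}\Big).$$
Therefore, with $C_0=t\max_{|\zeta|=t}|G(\zeta)|$,
$$|p(z)\Phi(z)|\le\frac{\|f\|_\mu\|p\|_\mu}{\operatorname{Im}z}+\frac{C_0|p|_t}{|z|-t}. \tag{8}$$

*Step 2: a bound on a larger disc.* By (P), applied in half-discs contained in $U$, the function $\Phi$ has a finite nonzero nontangential limit at almost every real $x$ with $|x|>r$. Also, $\Phi$ has at most countably many zeros in $U$.

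So we can choose $s>t$ such that the limits at $s$ and $-s$ exist and are nonzero, and $\Phi$ has no zero on $\Gamma=\{|z|=s,\ \operatorname{Im}z>0\}$. This semicircle meets the real axis at right angles, so $\inf_\Gamma|\Phi|>0$.

On $\Gamma$ we have $|z^2-s^2|=|z|\,|z-\bar z|=2s\operatorname{Im}z$. Thus (8) gives
$$|(z^2-s^2)p(z)|\le C_1(\|p\|_\mu+|p|_t)\qquad(z\in\Gamma),$$
with $C_1$ independent of $p$. Replacing $p$ by $p^*$ leaves the right side unchanged and gives the same bound on the lower semicircle. By continuity and the maximum principle, the bound holds for all $|z|\le s$. Fixing $u\in(t,s)$, we obtain
$$|p|_u\le C_2(\|p\|_\mu+|p|_t)\qquad(p\in\mathcal P). \tag{9}$$

*Step 3: absorbing the last term.* Choose $k$ with $C_2(t/u)^k\le\frac12$. For $p=z^kq$, (4) and (9) give
$$u^k|q|_u=|p|_u\le2C_2\Big(\int|q|^2x^{2k}\,d\mu\Big)^{1/2}\qquad(q\in\mathcal P).$$
By (M1) with $z_0=iu$, the measure $x^{2k}d\mu$ is indeterminate. Hence $\mu\in\mathcal I$. ∎

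**Corollary 6.** *Let $\mu\notin\mathcal I$ and $0<r<s$. If $f\in L^2(\mu)$ vanishes on $[-s,s]$, there are polynomials $p_j$ with $|p_j|_r\to0$ and $\|p_j-f\|_\mu\to0$.*

*Proof.* Take $w_n=s^{2n}$. By (5) and Proposition 5, every element of $\operatorname{dom}F^*$ vanishes outside $[-s,s]$, and so is orthogonal to $f$. Now use (6) and the bound $|p|_r\le(1-r^2/s^2)^{-1/2}\|p\|_w$. ∎

## 4. Proof of Theorem 1

By Cauchy–Schwarz,
$$\sum_n|\hat g_nx^n|\le\|g\|_w\Big(\sum_nx^{2n}/w_n\Big)^{1/2}\qquad(x\in B_w). \tag{10}$$

**Sufficiency in (a).** By (10), convergence in $\ell^2(w)$ implies pointwise convergence on $B_w$. An $L^2(\mu)$-convergent sequence has an a.e. convergent subsequence. So $F$ is closable when $\mu$ is concentrated on $B_w$. The case $\mu\in\mathcal I$ is Lemma 4(a).

**Necessity in (a).** If $R=\infty$, then $B_w=\mathbb R$ and there is nothing to prove. Let $R<\infty$ and $\mu\notin\mathcal I$.

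Take $f\in\operatorname{dom}F^*$ and put $a_n=\int x^nf\,d\mu$. By (5), $\limsup|a_n|^{1/n}\le R$. By Proposition 5, $f$ vanishes outside $[-R,R]$. If $F$ is closable, such functions are dense, so $\mu$ is concentrated on $[-R,R]$. This finishes the proof when $R\in B_w$, which includes the case $R=0$.

Suppose $R\notin B_w$. We adapt Yafaev's endpoint argument [3]. Put
$$\alpha=\int_{\{R\}}f\,d\mu,\qquad\beta=\int_{\{-R\}}f\,d\mu .$$
Dominated convergence gives $R^{-n}a_n=\alpha+(-1)^n\beta+o(1)$. By (5),
$$\sum_n|R^{-n}a_n|^2\,R^{2n}/w_n<\infty .$$
The series $\sum R^{2n}/w_n$ diverges over the even indices or over the odd indices. In the first case $\alpha+\beta=0$ for every $f\in\operatorname{dom}F^*$. In the second case $\alpha-\beta=0$ for every such $f$.

If $\mu$ has an atom at $R$ or at $-R$, both $f\mapsto\alpha+\beta$ and $f\mapsto\alpha-\beta$ are nonzero bounded functionals on $L^2(\mu)$. Then $\operatorname{dom}F^*$ is not dense. So closability forces $\mu$ to be concentrated on $(-R,R)=B_w$.

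**Proof of (b).** For $w\equiv1$ the series diverges over both parities. The argument above then shows that every $f\in\operatorname{dom}F^*$ vanishes on $\{|x|\ge1\}$, whether or not $F$ is closable.

Fix $p\in\mathcal P$. By (6), there are polynomials $p_j\to0$ in ℓ² with $p_j\to p1_{\{|x|\ge1\}}$ in $L^2(\mu)$. Let $Q'$ be a closable form with $0\le Q'\le Q_\mu$. Then $Q'(p_j-p_l)\to0$, so $Q'(p_j)\to0$. Hence
$$Q'(p)=\lim Q'(p-p_j)\le\lim Q_\mu(p-p_j)=\int_{(-1,1)}|p|^2\,d\mu .$$
The form on the right lies below $Q_\mu$, and it is closable by (a). ∎

**Remark.** Regularity cannot be dropped from (a). Let $d\mu=e^{-x}dx$ on $(0,\infty)$. Put $w_n=1$ if $3\mid n$, and $w_n=2^n(2n)!$ otherwise. Then $\mu\notin\mathcal I$ and $B_w=(-1,1)$.

On the monomials with $3\nmid n$, the operator $F$ is Hilbert–Schmidt. On the remaining monomials it gives the unweighted form of the moment sequence $(3n)!$, which is classically indeterminate. So $F$ is closable by Lemma 4(a).

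## 5. Proof of Theorem 2

We need a standard diagonal argument.

**Lemma 7.** *Let $0<\rho\le\infty$. For each $l\ge1$, let $(p_{l,j})_j$ be a sequence of polynomials converging locally uniformly in $\{|z|<\rho\}$ to $g_l$. Then there is a regular weight with $R=\rho$ such that $p_{l,j}\to g_l$ in $\ell^2(w)$ for every $l$.*

*Proof.* Let $c_{l,n}$ be the supremum over $j$ of the modulus of the $n$th coefficient of $p_{l,j}$. Cauchy's estimates give $\limsup_nc_{l,n}^{1/n}\le1/\rho$. Choose $N_1<N_2<\cdots$ so that
$$c_{l,n}\le(1/\rho+1/k)^n\qquad(l\le k,\ n\ge N_k).$$
Put $w_n=1$ for $n<N_1$, and
$$w_n=(n+1)^{-2}(1/\rho+1/k)^{-2n}\qquad(N_k\le n<N_{k+1}).$$
Then $w_n^{1/2n}\to\rho$, and $w_nc_{l,n}^2\le(n+1)^{-2}$ for $n\ge N_l$. The coefficients of $p_{l,j}$ converge to those of $g_l$, so dominated convergence finishes the proof. ∎

Once the forms are closable, $A_i$ exists if and only if every $\tau_i^k$ lies in the range of $\overline F$. Indeed, one can then take $A_iz^k$ to be any preimage of $\tau_i^k$.

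**The case $\mu\in\mathcal I$.** Here $\rho=\infty$ and $\Omega=\mathbb R$. By (2) and Lemma 4(b), each $\tau_i^k$ is the $L^2(\mu)$-limit of polynomials converging locally uniformly on $\mathbb C$. In particular, $\tau_i$ agrees a.e. with an entire function.

Lemma 7 gives a regular weight with $R=\infty$ for which all these sequences converge in $\ell^2(w)$. All the forms are closable because $B_w=\mathbb R$, and each $\tau_i^k$ lies in the range of $\overline F$. So both conditions of the theorem hold.

From now on, let $\mu\notin\mathcal I$.

**Necessity.** Let $w$ be regular and admissible. By Theorem 1, $\mu$ is concentrated on $B_w$. If $\rho=\infty$, this forces $B_w=\mathbb R$. If $\rho<\infty$, each $\mu_i$ has compact support, so Theorem 1 shows that it too is concentrated on $B_w$. In both cases $\Omega\subset B_w$.

By (10), the series $\varphi_i=A_iz$ converges absolutely on $\Omega$. Choose polynomials tending to $\varphi_i$ in $\ell^2(w)$ and to $\overline F\varphi_i=\tau_i$ in $L^2(\mu)$. They tend to $\varphi_i$ pointwise on $\Omega$. Hence $\tau_i=\varphi_i$ a.e.

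**Sufficiency.** List the powers $\varphi_i^k$ as $g_1,g_2,\dots$. It suffices to find a regular weight with $\Omega\subset B_w$ such that each $g_l$ is a limit of polynomials simultaneously in $\ell^2(w)$ and $L^2(\mu)$. Then all the forms are closable by Theorem 1, and $A_ip=p\circ\varphi_i$ has the required property.

*Suppose $\Omega=(-\rho,\rho)$, with $\rho\le\infty$.* Each $g=g_l$ is holomorphic in $\{|z|<\rho\}$ and lies in $L^2(\mu)$. Fix $0<r<s<\rho$ and $\varepsilon>0$. Choose a Taylor polynomial $q$ with $|g-q|_s<\varepsilon$. Corollary 6 gives $p\in\mathcal P$ with
$$|p|_r<\varepsilon,\qquad\big\|p-(g-q)1_{\{|x|>s\}}\big\|_\mu<\varepsilon .$$
It follows that
$$|g-q-p|_r<2\varepsilon,\qquad\|g-q-p\|_\mu\le\varepsilon\big(1+\mu(\mathbb R)^{1/2}\big).$$
Letting $r\uparrow\rho$ and $\varepsilon\downarrow0$, we obtain polynomials converging to $g$ both locally uniformly in the disc and in $L^2(\mu)$. Lemma 7 supplies the weight.

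*Suppose $\Omega=[-\rho,\rho]$.* Let $e_{l,n}$ be $\rho^n$ times the modulus of the $n$th coefficient of $g_l$. Products of absolutely convergent series converge absolutely, so $E_l=\sum_ne_{l,n}<\infty$. Put
$$d_n=(n+1)^{-2}+\sum_{l\ge1}\frac{e_{l,n}}{2^l(1+E_l)},\qquad w_n=\frac{\rho^{2n}}{d_n}.$$
Then $(n+1)^{-2}\le d_n\le2$ and $\sum d_n<\infty$. So $w$ is regular and $B_w=\Omega$. Moreover,
$$\|g_l\|_w^2=\sum_n e_{l,n}^2/d_n\le2^l(1+E_l)E_l<\infty .$$
The Taylor polynomials of $g_l$ therefore converge to it in $\ell^2(w)$. They also converge uniformly on $\Omega$, hence in $L^2(\mu)$. ∎

**Application to iterated function systems.** Let $\mu=\sum\pi_i\,\mu\circ\tau_i^{-1}$, with all $\pi_i>0$, be a nonatomic equilibrium measure of a contractive system with attractor $X\subset\mathbb R$. Then (2) holds. Since $\mu_i\le\mu/\pi_i$, we have $\Omega=(-\rho,\rho)$.

By Theorem 2 and continuity, an admissible regular weight exists exactly when each $\tau_i$ agrees on $X\cap(-\rho,\rho)$ with a function holomorphic in $\{|z|<\rho\}$. No growth condition on that function is needed. In this case
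$$M^{(\mu)}=\sum_i\pi_i\,A_i^*M^{(\mu)}A_i$$
in the sense of (3).

The condition holds for the real Julia systems $\pm\sqrt{x+c}$ with $c\ge3$, where $\rho=(1+\sqrt{1+4c})/2<c$. It fails for the Möbius system $x/(3+6x)$, $(x+2)/3$ on $[0,1]$. There $\rho=1$ and $X$ accumulates at $0$. An extension $\varphi$ of the first map would satisfy $(3+6z)\varphi(z)=z$ in the unit disc, which is impossible at $z=-\frac12$.

## 6. Proof of Theorem 3

Let $L$ be the linear functional on $\mathcal P$ with $L(z^n)=h_n$, so that $Q_h(p)=L(pp^*)$. Let $\mathcal K\subset\mathbb R[x]$ be the convex cone of polynomials that are nonnegative on $\mathbb R$. Every $f\in\mathcal K$ has the form $pp^*$.

**Lemma 8.** *Let $S$ be a seminorm on $\mathbb R[x]$ with $L\ge-S$ on $\mathcal K$. Then $h_n=m_n(\mu)+B(x^n)$ for a measure $\mu$ and a real linear functional $B$ with $|B|\le S$.*

*Proof.* This is the Hahn–Banach sandwich argument. The function
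$$\sigma(g)=\inf_{f\in\mathcal K}\big(S(g-f)+L(f)\big)$$
is sublinear. It satisfies $-S\le\sigma\le S$, and $\sigma\le L$ on $\mathcal K$. Choose a linear $B\le\sigma$. Then $|B|\le S$, and $L-B\ge0$ on $\mathcal K$. Apply Hamburger's theorem to $L-B$. ∎

**Lemma 9.** *Every $f\in\mathcal K$ can be written as $f=pp^*$ with $p\in\mathcal P$ and $|p|_1^2\le e^4|f|_5$.*

*Proof.* Assume $f\ne0$. Real zeros of $f$ have even multiplicity, so $f=f_0f_1$ with
$$f_0=\prod_{j=1}^d(z-\alpha_j)(z-\bar\alpha_j),\qquad f_1=c^2\prod_{j=1}^J(1-z/\beta_j)(1-z/\bar\beta_j),$$
where $|\alpha_j|\le2<|\beta_j|$ and $c>0$. Put $v_{jm}=\operatorname{Im}\beta_j^{-m}$, so that $|v_{jm}|\le2^{-m}$. We claim that there are signs $\varepsilon_j=\pm1$ with
$$\Big|\sum_j\varepsilon_jv_{jm}\Big|\le2m\,2^{-m}\qquad(m\ge1). \tag{11}$$

We use the rounding method of Beck and Fiala [13]. Start at $\xi=0\in[-1,1]^J$, and call $j$ *free* if $|\xi_j|<1$. When $n\ge1$ indices are free, choose $y\ne0$ supported on them with $\sum_jy_jv_{jm}=0$ for $1\le m<n$. Move $\xi$ along $y$ until a free coordinate reaches $\pm1$. Repeating this ends at a vector of signs.

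For fixed $m$, the sum $\sum_j\xi_jv_{jm}$ stays $0$ during all moves made with more than $m$ free indices. Afterwards at most $m$ coordinates change, each by at most $2$. This proves (11).

Replace $\beta_j$ by $\bar\beta_j$ whenever $\varepsilon_j=-1$, and put $p_1=c\prod(1-z/\beta_j)$. Then $f_1=p_1p_1^*$. Expanding the logarithms and using (11), we get for $|z|\le1$
$$\log\Big|\frac{p_1(z)}{p_1^*(z)}\Big|\le\sum_{m\ge1}\frac2m\cdot2m\,2^{-m}=4 .$$
Hence $|p_1|_1^2\le e^4|f_1|_1$.

Put $p_0=\prod(z-\alpha_j)$. Then $|p_0|_1^2\le9^d$, while $|f_0|\ge9^d$ on $|z|=5$. So $p=p_0p_1$ satisfies $pp^*=f$ and $|p|_1^2\le e^49^d|f_1|_5\le e^4|f|_5$. ∎

**Lemma 10.** *Theorem 3(a) holds if $|h_n|\le C^{n+1}$ for some $C$.*

*Proof.* In this case $L$ extends to entire functions, continuously for locally uniform convergence. Approximation by Taylor polynomials gives
$$L(gg^*)\ge-\gamma\int_{\mathbb T}|g|^2$$
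for every entire $g$, with normalized arc length on the unit circle $\mathbb T$.

Let $f=pp^*\in\mathcal K$. For any real polynomial $u$, the function $g=pe^{iu}$ satisfies $gg^*=f$. Thus
$$L(f)\ge-\gamma\int_{\mathbb T}|p|^2e^{-2\operatorname{Im}u}.$$
Here $2\operatorname{Im}u(e^{i\theta})$ is an arbitrary real sine polynomial. For $\varepsilon>0$, such polynomials uniformly approximate the continuous odd periodic function
$$\log\frac{|p(e^{i\theta})|+\varepsilon}{|p(e^{-i\theta})|+\varepsilon}.$$
Since $|p^*(e^{i\theta})|=|p(e^{-i\theta})|$, it follows that
$$L(f)\ge-\gamma\int_{\mathbb T}|p|\,(|p^*|+\varepsilon).$$
Letting $\varepsilon\to0$ gives $L(f)\ge-\gamma\int_{\mathbb T}|f|$.

Apply Lemma 8 with $S(f)=\gamma\int_{\mathbb T}|f|$, and put $b_n=B(x^n)$. By Cauchy–Schwarz, $|Q_b(p)|=|B(pp^*)|\le\gamma\|p\|_{\ell^2}^2$. ∎

Say that $h$ has an *indeterminate tail* if $(h_{n+2k})_{n\ge0}$ is an indeterminate moment sequence for some $k$.

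**Lemma 11.**

(a) *If $h=m(\mu)+b$ with $\mu\in\mathcal I$ and $|Q_b(p)|\le C|p|_5^2$ on $\mathcal P$, then $h$ has an indeterminate tail.*

(b) *If $h$ has an indeterminate tail, then $h=m(\mu)+b$ with $\mu\in\mathcal I$ and $b$ finitely supported.*

*Proof.* (a) By (7), there are $k_0$ and $C_1$ with $|p|_6\le C_1\|p\|_\mu$ on $z^{k_0}\mathcal P$. For $k\ge k_0$ and $p\in z^k\mathcal P$, (4) gives
$$|Q_b(p)|\le CC_1^2(5/6)^{2k}\|p\|_\mu^2 .$$
For large $k$ there is therefore $c>0$ with
$$Q_h(z^kq)\ge\tfrac12\|z^kq\|_\mu^2\ge c|q(i)|^2\qquad(q\in\mathcal P).$$
The left side is the Hankel form of $(h_{n+2k})_n$. Hamburger's theorem and (M1) give the claim.

(b) By (M2), the tail $(h_{n+2k})_n$ has a representing measure $\nu$ with $0\notin\operatorname{supp}\nu$. Put $d\mu=x^{-2k}d\nu$. Then $\mu\in\mathcal I$, and $m_n(\mu)=h_n$ for $n\ge2k$. ∎

**Proof of Theorem 3(a).** Since $\|p\|_{\ell^2}\le|p|_1$, Lemma 9 gives $L(f)\ge-\gamma e^4|f|_5$ on $\mathcal K$. By Lemma 8,
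$$h=m(\mu)+b,\qquad b_n=B(x^n),\qquad|B(f)|\le\gamma e^4|f|_5 .$$
In particular, $|Q_b(p)|\le\gamma e^4|p|_5^2$. If $\mu\in\mathcal I$, the two parts of Lemma 11 give the required decomposition.

Suppose $\mu\notin\mathcal I$, and put $h'=m(\mu|_{[-6,6]})+b$. Fix $p\in\mathcal P$. By Corollary 6, there are polynomials $p_j$ with $|p_j|_5\to0$ and $p_j\to p1_{\{|x|>6\}}$ in $L^2(\mu)$. Then
$$Q_{h'}(p)=\lim Q_h(p-p_j)\ge-\gamma\|p\|_{\ell^2}^2 .$$
Since $h'_n=O(6^n)$, Lemma 10 decomposes $h'$. Adding back the moments of $\mu|_{\{|x|>6\}}$ decomposes $h$. ∎

**Proof of Theorem 3(b).** Adding a bounded form does not affect closability. If $h$ has an indeterminate tail, then $Q_h$ is closable by Lemmas 11(b) and 4(a).

Now write $h=m(\mu)+b$ as in part (a). The sequence $b$ is a column of a bounded matrix, so $b_n\to0$. Hence $h_n\to0$ exactly when $\mu$ is concentrated on $(-1,1)$. In that case $Q_h$ is closable by Theorem 1.

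Conversely, suppose that $Q_h$ is closable and $h_n\not\to0$. Then $Q_\mu$ is closable, and Theorem 1 gives $\mu\in\mathcal I$. Since $|Q_b(p)|\le C\|p\|_{\ell^2}^2\le C|p|_5^2$, Lemma 11(a) shows that $h$ has an indeterminate tail. ∎
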